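\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Aff}{{\mathbf A}}
\newcommand{\Proj}{{\mathbf P}}
\newcommand{\mm}{{\mathfrak m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title[Hilbert's Tenth Problem without Rank One Curves]
{Hilbert's Tenth Problem for Function Fields of Varieties
without Rank One Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Eisentr\"ager's theorem that Hilbert's Tenth
  Problem is undecidable for every function field of transcendence degree
  at least $2$ over an algebraically closed field of characteristic zero.
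  The proof uses one fixed elliptic curve and one conic equation. It needs
  no information about Mordell--Weil ranks, and it is the same in every
  dimension.
\end{abstract}

\maketitle

\section{Introduction}
Hilbert asked for a procedure that tests polynomial equations for
solvability in integers. By the theorem of Davis, Putnam, Robinson and
Matiyasevich~\cite{Mat70}, there is none. The question makes sense over
other rings as well. For $\Q$, a negative answer appears in recent
preprints~\cite{Ope26,BB26}, which we do not use. For function fields of
characteristic zero the subject begins with Denef~\cite{Den78}, who treated
rational function fields over formally real fields. Kim and
Roush~\cite{KR92} settled the case of $\C(t_1,t_2)$, and
Eisentr\"ager~\cite{Eis04} extended their result as follows.

\begin{theorem}[Eisentr\"ager]\label{main}
  Let $k$ be an algebraically closed field of characteristic zero, and let
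  $K$ be the function field of a $k$-variety of dimension $n\geq 2$. There
  are $z_1,z_2\in K$, algebraically independent over $k$, such that no
  algorithm decides whether a polynomial with coefficients in
  $\Z[z_1,z_2]$, in any number of variables, has a zero over $K$.
\end{theorem}

The purpose of this paper is to give a simpler proof of this theorem.

The proof in~\cite{Eis04} has two main parts. The first finds two elliptic
curves of rank one over $K$, by means of a difficult theorem of
Moret-Bailly~\cite{MB05}. The second defines a divisibility relation on
$\Z\times\Z$ by a list of conics whose length depends on $K$. This takes a
study of ramification, a count of square classes by Kummer theory, and a
further step to remove a finite exceptional set. Demeyer's adaptation of the
method to valued ground fields~\cite{Dem09} also relies on Moret-Bailly's
theorem. A different route, through local-global principles and definable
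valuations, has been developed for global and large ground
fields~\cite{BDD23,Daa25}.

We replace both parts by one construction. For a fixed elliptic curve $E$, we
find a biquadratic extension $L$ of $K$ and a smooth model $X$ of $L$ on
which two affine copies of $E$ cross at a point $p$. An element of $E(L)$ is
a map $X\to E$, and on each copy it is multiplication by an integer followed
by a translation. This gives a homomorphism $E(L)\to\Z\times\Z$, whatever the
rank of $E(L)$ may be. The two integers are also the derivatives of the map
at $p$ along the two curves. For this reason a single conic, examined only at
$p$, detects when two such pairs of integers are not proportional.

The general plan is that of Kim and Roush, as presented
in~\cite{PZ00,Eis04}: encode $\Z\times\Z$ by two independent generic points
of $E$, recover multiplication from proportionality, and solve a conic by
Tsen's theorem in the proportional case. The passage to a biquadratic
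extension of $K$ is as in~\cite{Eis04}. Obtaining integers from endomorphisms
of $E$, and reading them off from first-order terms, goes back to
Denef~\cite{Den78}. Encoding integers through a many-to-one map is familiar
from Pheidas's work in positive characteristic~\cite{Phe91}. Our contribution
is the pair of crossing curves, and its use in place of both the rank
computation and the ramification argument.

Section~\ref{plane} states an undecidable problem about $\Z\times\Z$.
Sections~\ref{hom} and~\ref{conic} transfer it to $E(L)$, and
Section~\ref{end} rewrites it over $K$. Three classical facts are collected
in the appendix. Throughout, $k$, $K$ and $n$ are as in Theorem~\ref{main},
and varieties are irreducible.

\section{An undecidable problem in $\Z\times\Z$}\label{plane}
We begin with the kind of condition that will be translated into equations
over $K$.

\begin{definition}
  A \emph{system} is a finite list of conditions of the form $u+v=w$ or
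  $u\parallel v$, where each of $u,v,w$ is an unknown or one of two symbols
  $e_1,e_2$.
\end{definition}

A system can be read in any abelian group that has two marked elements and a
binary relation $\parallel$. We allow sums on either side of $\parallel$,
since they can be named by new unknowns. In $\Z\times\Z$ we take
\[
e_1=(1,0),\qquad e_2=(0,1),\qquad u\parallel v\iff\det(u,v)=0.
\]
The following is a variant of the encoding in~\cite{KR92,PZ00}. It amounts to
the classical construction of a product from parallel lines.

\begin{prop}\label{undecidable}
  No algorithm decides whether a system has a solution in $\Z\times\Z$.
\end{prop}
\begin{proof}
  By adding unknowns, we can effectively rewrite any polynomial equation
  over $\Z$ as a list of equations $a+b=c$ and $ab=c$, where each of $a,b,c$
  is an unknown or $1$. Represent the integer $a$ by $(a,0)$. These vectors
  are the solutions of $u\parallel e_1$, the integer $1$ is represented by
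  $e_1$, and sums are represented by sums. For $u=(a,0)$, $v=(b,0)$ and
  $w=(c,0)$, we have $ab=c$ if and only if there is a $v'$ with
  \[
  v'\parallel e_2,\qquad (v+v')\parallel(e_1+e_2),\qquad
  (w+v')\parallel(u+e_2).
  \]
  Indeed, the first two conditions say that $v'=(0,b)$, and the third then
  says that $(c,b)\parallel(a,1)$. The proposition now follows
  from~\cite{Mat70}.
\end{proof}

\section{A homomorphism onto $\Z\times\Z$}\label{hom}

\subsection{The elliptic curve}\label{curve}
Let $f(x)=x^3+x^2+x$, let $E_0$ be the affine curve $y^2=f(x)$, and let
$E\subseteq\Proj^2$ be its closure. We take the \emph{affine} point $O=(0,0)$
as the origin of $E$. The group law is defined over $\Q$, and $y$ is a local
parameter at $O$.

The $j$-invariant of $E$ is $2048/3$. This is not an algebraic integer, so
$\operatorname{End}_k(E)=\Z$ \cite[Theorem~II.6.1]{Sil94}. In particular the
involution $(x,y)\mapsto(x,-y)$, which fixes $O$, is multiplication by $-1$.
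Every $k$-morphism $E_0\to E$ extends to $E$, and so has the form
$A\mapsto B+mA$ for unique $B\in E(k)$ and $m\in\Z$
\cite[II.2.1 and III.4.7]{Sil09}.

\subsection{Two curves through one point}
Write $K=k(V)$ with $V$ smooth, and fix $q\in V(k)$. Since $n\geq 2$, we can
choose functions $t_1,t_2$ that vanish at $q$ and have linearly independent
differentials there. After shrinking $V$ around $q$, the map
$(t_1,t_2):V\to\Aff^2$ is a smooth morphism. Put
\[
z_1=t_1^2/t_2,\qquad z_2=t_2/t_1.
\]
Then $t_1=z_1z_2$ and $t_2=z_1z_2^2$. Since $t_1,t_2$ are algebraically
independent over $k$, so are $z_1,z_2$. (On a surface, $z_1,z_2$ are
coordinates at the point where the exceptional curves of two successive
blow-ups meet. This motivates the choice but is not needed below.)

Let $(x_1,y_1)$ and $(x_2,y_2)$ be the coordinates on $E_0\times E_0$, and
define $X'\subseteq V\times E_0\times E_0$ by
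\begin{equation}\label{X}
t_1=x_1x_2,\qquad t_2=x_1x_2^2.
\end{equation}
The projection $X'\to E_0\times E_0$ is a base change of $V\to\Aff^2$, so it
is smooth of relative dimension $n-2$. Hence the connected component $X$ of
$X'$ that contains $p=(q,O,O)$ is a smooth variety of dimension $n$. Let
$L=k(X)$.

\begin{lemma}\label{field}
  The projection $X\to V$ makes $L$ an extension of $K$ with basis
  $1,y_1,y_2,y_1y_2$. In $L$ we have $x_i=z_i$ and $y_i^2=f(z_i)$.
\end{lemma}
\begin{proof}
  Smooth morphisms are open, so none of the $x_i,y_i$ vanishes identically
  on $X$. On the dense open set where $x_1x_2\neq0$, the
  equations~\eqref{X} give $x_i=z_i$ and hence $y_i^2=f(z_i)$. On this set
  the map to $V$ has finite fibers, so it is dominant by comparison of
  dimensions. Thus $L=K(y_1,y_2)$. Changing the signs of $y_1$ and $y_2$
  independently gives four automorphisms of $X'$ over $V$. They fix $p$, so
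  they preserve $X$ and induce four distinct automorphisms of $L/K$.
  Therefore $[L:K]=4$.
\end{proof}

Let $\sigma$ be the automorphism of $X$, and of $L$, that changes both signs.
Consider the two maps
\[
\iota_1(A)=(q,A,O),\qquad \iota_2(A)=(q,O,A)\qquad(A\in E_0).
\]
At these points both sides of each equation in~\eqref{X} are zero. Since
$E_0$ is connected and $\iota_1(O)=\iota_2(O)=p$, we obtain morphisms
$\iota_j:E_0\to X$. They satisfy $\sigma(\iota_j(A))=\iota_j(-A)$.

\subsection{Restriction to the two curves}
A point $P\in E(L)$ is a rational map from $X$ to $E$, and by Weil's theorem
(Theorem~\ref{Weil}) it is a morphism. Write $P^\sigma=P\circ\sigma$. This is
the point obtained by applying $\sigma$ to the coordinates of $P$. The two
projections $X\to E_0$ give the points
\[
P_1=(z_1,y_1),\qquad P_2=(z_2,y_2),
\]
and $P_i^\sigma=-P_i$.

\begin{prop}\label{lambda}
  There is a homomorphism $\lambda=(\lambda_1,\lambda_2):E(L)\to\Z\times\Z$
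  such that $\lambda(P_1)=e_1$, $\lambda(P_2)=e_2$, and
  \begin{equation}\label{restrict}
  (P-P^\sigma)(\iota_j(A))=2\lambda_j(P)\,A
  \end{equation}
  for all $P\in E(L)$, $A\in E_0(k)$ and $j=1,2$.
\end{prop}
\begin{proof}
  By Section~\ref{curve} there is a unique integer $\lambda_j(P)$ with
  \[
  P(\iota_j(A))=P(p)+\lambda_j(P)\,A\quad\text{for all }A\in E_0(k).
  \]
  By uniqueness it is additive in $P$. Subtracting the same identity for
  $-A$ gives~\eqref{restrict}. Finally, $P_i(\iota_j(A))$ equals $A$ if
  $i=j$ and equals $O$ otherwise.
\end{proof}

In the other direction we have the homomorphism
\[
s:\Z\times\Z\to E(L),\qquad s(a,b)=aP_1+bP_2.
\]

\section{A conic for the relation $u\parallel v$}\label{conic}
Let $\mm$ be the maximal ideal of the local ring $\mathcal O_{X,p}$. For
$P\in E(L)$ the morphism $P-P^\sigma$ sends $p$ to $O=(0,0)$. So $P-P^\sigma$
lies in $E_0(L)$, and its $y$-coordinate
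\[
g_P=y(P-P^\sigma)
\]
lies in $\mm$.

\begin{definition}
  For $P,Q\in E(L)$ we write $P\parallel Q$ if the equation
  \begin{equation}\label{eq:conic}
  g_P\,\alpha^2+g_Q\,\beta^2=\gamma^2
  \end{equation}
  has a solution $(\alpha,\beta,\gamma)\neq(0,0,0)$ in $L^3$.
\end{definition}

\begin{theorem}\label{preserve}
  Both $s$ and $\lambda$ preserve the relation $\parallel$. That is:
  \begin{enumerate}
  \item if $u\parallel v$ in $\Z\times\Z$, then $s(u)\parallel s(v)$;
  \item if $P\parallel Q$ in $E(L)$, then $\lambda(P)\parallel\lambda(Q)$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (1) Write $u=aw$ and $v=bw$ with $a,b\in\Z$ and $w\in\Z\times\Z$, and let
  $R=s(w)$. Since $R^\sigma=-R$, we have $g_{s(u)}=y(2aR)$ and
  $g_{s(v)}=y(2bR)$. Both lie in the subfield $k(R)\subseteq L$ generated by
  the coordinates of $R$, which has transcendence degree at most $1$ over
  $k$. By Tsen's theorem (Theorem~\ref{Tsen}), the conic has a nonzero
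  solution in this subfield.

  (2) Restrict a function in $\mm$ along $\iota_1$ and $\iota_2$, and take
  the coefficient of $y$ in the expansion of each restriction at $O$. This
  defines a $k$-linear map $\mm/\mm^2\to k^2$. Multiplication by an integer
  $m$ on $E$ has derivative $m$ at $O$, so by~\eqref{restrict} this map
  sends $g_P$ to $2\lambda(P)$ and $g_Q$ to $2\lambda(Q)$.

  Suppose that $\det(\lambda(P),\lambda(Q))\neq0$. As $k$ has characteristic
  zero, $2\lambda(P)$ and $2\lambda(Q)$ are linearly independent in $k^2$.
  Hence $g_P$ and $g_Q$ are linearly independent in $\mm/\mm^2$. By
  Lemma~\ref{local}, equation~\eqref{eq:conic} then has only the zero
  solution.
\end{proof}

\section{Hilbert's Tenth Problem for $K$}\label{end}

\begin{proof}[Proof of Theorem~\ref{main}]
  Read systems in $E(L)$ with $P_1,P_2$ in place of $e_1,e_2$. By
  Proposition~\ref{lambda} and Theorem~\ref{preserve}, the maps $s$ and
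  $\lambda$ preserve sums, the marked elements and $\parallel$. So each of
  them carries solutions of a system to solutions, and a system is solvable
  in $E(L)$ if and only if it is solvable in $\Z\times\Z$. By
  Proposition~\ref{undecidable}, it remains to express solvability in
  $E(L)$, effectively, by one equation over $K$ with coefficients in
  $\Z[z_1,z_2]$.

  Represent each unknown point by a nonzero triple in $L^3$ satisfying the
  homogeneous equation of $E$. A triple is nonzero exactly when some
  $L$-linear combination of its entries equals $1$, which is an equation in
  three more unknowns. The graph of addition on $E$ is closed in
  $(\Proj^2)^3$ and defined over $\Q$, so it is given by a fixed finite list
  of equations over $\Z$. The condition $P\parallel Q$ says that there are
  points $(a,g),(b,h)\in E_0(L)$ and a nonzero triple
  $(\alpha,\beta,\gamma)$ with
  \[
  P^\sigma+(a,g)=P,\qquad Q^\sigma+(b,h)=Q,\qquad
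  g\alpha^2+h\beta^2=\gamma^2.
  \]
  A system therefore becomes a finite list of polynomial equations, with
  coefficients in $\Z[z_1,z_2,y_1,y_2]$, in unknowns from $L$ and their
  images under $\sigma$.

  Using Lemma~\ref{field}, write each unknown as
  $c_0+c_1y_1+c_2y_2+c_3y_1y_2$ with $c_i\in K$. Its image under $\sigma$ is
  $c_0-c_1y_1-c_2y_2+c_3y_1y_2$. Substituting $y_i^2=f(z_i)$ and comparing
  coefficients gives an equivalent list of equations over $K$ with
  coefficients in $\Z[z_1,z_2]$. By the same lemma $f(z_1)$ is not a square
  in $K$, so two equations $F=0$ and $G=0$ can be replaced by
  $F^2-f(z_1)G^2=0$. Repeating this leaves a single equation.
\end{proof}

\begin{rem}
  We have not determined the kernel of $\lambda$, so the argument does not
  exhibit a one-to-one diophantine model of $\Z$, as the proof
  in~\cite{Eis04} does. Theorem~\ref{main} does not require one. In exchange
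  the reduction is uniform: the final equation, viewed as a polynomial over
  $\Z$ in $z_1,z_2$ and the unknowns, depends on neither $k$ nor $K$.
\end{rem}

\section{Appendix}
Here are the three classical facts used above. The first is Weil's extension
theorem, for which see~\cite[Theorem~3.1]{Mil86}.

\begin{theorem}[Weil]\label{Weil}
  A rational map from a smooth $k$-variety to an abelian variety, in
  particular to an elliptic curve, is defined everywhere.
\end{theorem}

\begin{theorem}[Tsen]\label{Tsen}
  Let $F$ be a finitely generated extension of $k$ of transcendence degree
  at most $1$, and let $g,h\in F$. Then $g\alpha^2+h\beta^2=\gamma^2$ has a
  nonzero solution in $F^3$.
\end{theorem}
\begin{proof}
  This is clear if $F=k$. Otherwise $F$ is the function field of a smooth
  projective curve. Choose a divisor $D>0$ with $g,h\in H^0(D)$, and look
  for $\alpha,\beta,\gamma\in H^0(ND)$. This imposes $h^0((2N+1)D)$
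  homogeneous quadratic equations on $3h^0(ND)$ unknowns in $k$. By
  Riemann--Roch there are more unknowns than equations when $N$ is large.
  Since $k$ is algebraically closed, there is a nonzero solution.
\end{proof}

The last fact is the usual parity argument for diagonal quadratic forms.
Versions for valuations are used in~\cite{Eis04,Dem09}.

\begin{lemma}\label{local}
  Let $p$ be a closed point of a smooth $k$-variety $X$, and let $\mm$ be
  the maximal ideal of $\mathcal O_{X,p}$. If $g,h\in\mm$ are linearly
  independent in $\mm/\mm^2$, then $g\alpha^2+h\beta^2=\gamma^2$ has only
  the zero solution in $k(X)^3$.
\end{lemma}
\begin{proof}
  Extend $g,h$ to a regular system of parameters. Completion then embeds
  $\mathcal O_{X,p}$ in $k[[T_1,\dots,T_d]]$, where $d=\dim X$, with $g=T_1$
  and $h=T_2$. Given a nonzero solution, clear denominators so that
  $\alpha,\beta,\gamma\in\mathcal O_{X,p}$. For each of the series
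  $T_1\alpha^2$, $T_2\beta^2$, $\gamma^2$ that is nonzero, consider its
  least monomial in the lexicographic order. The exponents of $(T_1,T_2)$ in
  these monomials are congruent modulo $2$ to $(1,0)$, $(0,1)$, $(0,0)$,
  respectively. The monomials are therefore distinct, and the least of them
  cannot cancel in $T_1\alpha^2+T_2\beta^2-\gamma^2$. This is a
  contradiction.
\end{proof}

\end{document}
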